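\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\hX}{\hat X}
\newcommand{\hT}{\hat T}
\newcommand{\MW}{\mathcal M_W}
\newcommand{\MWG}{\mathcal M_W^G}
\newcommand{\QMG}{Q_W^G}
\newcommand{\PG}{P^G}
\newcommand{\piG}{\pi^G}
\newcommand{\piH}{\pi^H}
\newcommand{\SH}{\mathcal S_H}
\newcommand{\inn}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Factors of weak model sets: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Richard showed that the maximal equicontinuous factor and the
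Kronecker factor of a weak model set are quotients of the underlying torus by
groups of window periods. We give short, self-contained proofs of their main
theorems, including the later extension to Borel windows by Keller, Richard
and Strungaru. Periodic and aperiodic windows are treated at once, and no
ergodic theorem, density computation, quotient cut-and-project scheme or
descriptive set theory is needed. We also find the exact condition under which
the extended hull is an almost 1-1 extension of its maximal equicontinuous
factor. This answers a question of Keller and Richard and corrects one of
their statements about non-compact windows.
\end{abstract}

\section{Introduction}

A weak model set in a group $G$ is built from a lattice $\LL\subseteq G\times H$
and a relatively compact window $W\subseteq H$: one keeps those points of a
coset of $\LL$ whose $H$-coordinate lies in $W$, and records their
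$G$-coordinates. Thus each point $x$ of the torus $\hX=(G\times H)/\LL$ gives a
point set $\Lambda_W(x)\subseteq G$. The closure $\MWG$ of this family is called
the extended hull. Its dynamics depends on how much of $x$ can be recovered
from the point set.

For topologically regular aperiodic windows all of $x$ can be recovered
\cite{Schlottmann,Robinson,BLM}. Keller and Richard \cite{KR19} showed that in
general $x$ is recovered up to a group of periods. For the topological system
these are the periods of the interior of the window. For the Mirsky measure
they are the periods of the window modulo null sets. For an arbitrary ergodic
measure one can use the periods of a subwindow attached to that measure.

In \cite{KR19} each of these results is first proved for aperiodic windows. The
first two are then extended by constructing a quotient cut-and-project scheme.
The topological part relies on the structure theory of \cite{KR18}. The result
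on the Mirsky measure relies on Moody's uniform distribution theorem
\cite{Moody}, and so on the pointwise ergodic theorem along tempered van Hove
sequences. General ergodic measures are handled with measurable selections and
set-valued analysis. Keller, Richard and Strungaru \cite{KRS} later extended
the result on the Mirsky measure to all Borel windows. Their proof, the shortest
that we know of, refines Moody's theorem, replaces the window by a strictly
periodic version, passes to the quotient scheme, and uses the theorems of
Souslin and Lusin--Souslin. Strungaru's approach by Besicovitch almost
periodicity \cite{S20} also rests on Moody's theorem.

None of these tools is used here. Instead we apply one argument three times. To
a pair $(x,\Lambda)$, consisting of a torus point and a point set, we attach an
object which is invariant under the dynamics, but which is translated when $x$
alone is moved. On a set of pairs where this object is constant, $\Lambda$
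determines $x$ up to the stabiliser of the constant, and this yields the factor
map. With $\tau:G\to\hX$ the natural homomorphism, the three objects are the
following.
\begin{center}
\begin{tabular}{ll}
topological system: & the interior in $H$ of $\overline{x-\tau(\Lambda)}$,\\[2pt]
ergodic measure: & the set $\overline{x-\tau(\Lambda)}$,\\[2pt]
Mirsky measure: & the conditional law of the torus point given $\Lambda$, shifted by $-x$.
\end{tabular}
\end{center}

The ingredients have earlier sources. The set $\overline{x-\tau(\Lambda)}$ is
the minimal window $\SH$ of \cite[Sec.~4]{KR19}, and its use for detecting
periods is due to that paper. For the first two objects, our contribution is to
remove the apparatus around this idea. The third object replaces uniform
distribution. It is a classical device from the theory of compact group
extensions, compare \cite{KN,Zimmer76}, and it gives one proof of the well known
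fact that factors of ergodic rotations are rotations. Viewing model sets as
return times is standard, see e.g.~\cite[Sec.~7]{SS}, and so is the use of
proximality to identify equicontinuous factors, see e.g.~\cite{ABKL}.

Section~\ref{sec:setting} fixes notation and reproves two elementary lemmas.
The theorems are stated in Section~\ref{sec:results} and proved in
Sections~\ref{sec:top} and~\ref{sec:meas}. Section~\ref{sec:sharp}, on which the
proofs do not depend, shows that our condition for an almost 1-1 extension is
sharp.

\section{The setting}\label{sec:setting}

\subsection{Assumptions and notations}

\begin{enumerate}[(1)]
\item The groups $G$ and $H$ are abelian, locally compact and second countable.
The subgroup $\LL\subseteq G\times H$ is discrete and cocompact, and in
particular countable. The coordinate projection $\piG$ is injective on $\LL$,
and $\piH(\LL)$ is dense in $H$. We write
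$\pi:G\times H\to\hX=(G\times H)/\LL$ for the quotient map. Haar measure on a
group $A$ is denoted by $m_A$, and is normalised if $A$ is compact.

\item The homomorphism $\tau(g):=\pi(g,0)$ has dense image, because
$\piH(\LL)$ is dense. The homomorphism $h\mapsto\pi(0,h)$ is injective, because
$\piG|_\LL$ is. \emph{We use it to regard $H$ as a subgroup of $\hX$.}
Topological notions for subsets of $H$ always refer to the original topology
of $H$.

\item For a compact subgroup $K\subseteq H$, the group $G$ acts on $\hX/K$ by
$\hT_g(x+K)=x+\tau(g)+K$. This action is equicontinuous. As $\tau(G)$ is dense,
it is minimal, and Haar measure is its only invariant probability measure and
hence ergodic.

\item The \emph{period group} of $A\subseteq H$ is $H_A=\{h\in H:A+h=A\}$, and
$A$ is \emph{aperiodic} if $H_A=\{0\}$. If $A\neq\emptyset$ is compact, then
$H_A$ is a closed subset of $A-A$ and hence compact.

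\item A \emph{system} is a continuous $G$-action on a compact metrisable space.
A factor map between systems is \emph{almost 1-1} if all points of some dense
$G_\delta$-subset of the factor have exactly one preimage. Measure-theoretic
factor maps and isomorphisms are required to be Borel and pointwise equivariant
on invariant Borel sets of full measure. Recall that an invariant probability
measure $P$ is ergodic if and only if it is extremal. In that case a Borel map
into a compact metrisable space, which is $P$-a.e.\ invariant under each
$g\in G$, is $P$-a.e.\ constant \cite[Ch.~8]{EW}.
\end{enumerate}

\subsection{The objects of interest}

A point $(g,h)$ belongs to the coset $x\in\hX$ exactly when $x-\tau(g)=h$. For
$A\subseteq H$, the projection of $\nu_A(x):=x\cap(G\times A)$ to $G$ is
therefore
\[
\Lambda_A(x):=\{g\in G: x-\tau(g)\in A\}.
\]
This formula shows that, for $g\in G$ and $h\in H$,
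\begin{equation}\label{eq:rules}
\Lambda_A(x+\tau(g))=\Lambda_A(x)+g,\qquad \Lambda_A(x+h)=\Lambda_{A-h}(x),
\end{equation}
and that, for $d\in\hX$,
\begin{equation}\label{eq:inH}
\Lambda_H(x)\cap\Lambda_H(x+d)\neq\emptyset\quad\Longrightarrow\quad d\in H.
\end{equation}

A \emph{window} is a relatively compact set $W\subseteq H$. We identify locally
finite point sets with their counting measures and use the vague topology,
which is metrisable. The closures of $\nu_W(\hX)$ and $\Lambda_W(\hX)$ are
denoted by $\MW$ and $\MWG$. On both, $G$ acts by translations $S_g$. The
projection $\piG_*:\MW\to\MWG$ is continuous because $\overline W$ is compact.
If $W$ is Borel, then so is the map $\Lambda_W$, and
$\QMG:=m_{\hX}\circ\Lambda_W^{-1}$ is the \emph{Mirsky measure}.

As in \cite{KR18}, we keep track of the torus point by working on
\[
Z:=\overline{\{(x,\Lambda_W(x)):x\in\hX\}}\subseteq\hX\times\MWG,
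\qquad S_g(x,\Lambda):=(x+\tau(g),\Lambda+g).
\]

\subsection{Previous results}

The next two lemmas are essentially contained in \cite{KR18}. We include their
proofs. For $A\subseteq H$ let
\[
N(A):=\{x\in\hX:\Lambda_A(x)\neq\emptyset\}=\tau(G)+A.
\]

\begin{lemma}\label{lem:hit}
\begin{compactenum}[a)]
\item If $A$ has an interior point, then $N(A)=\hX$.
\item If $A$ is compact and nowhere dense, then $N(A)$ is $\sigma$-compact and
has dense complement.
\item $N(A)$ is a Haar null set in $\hX$ if and only if $A$ is a Haar null set
in $H$.
\end{compactenum}
\end{lemma}

\begin{proof}
We have $\pi^{-1}(N(A))=G\times(A+\piH(\LL))$, where $\piH(\LL)$ is countable
and dense. In a), denseness gives $A+\piH(\LL)=H$. In b), the complement of
$A+\piH(\LL)$ is dense by Baire's theorem, and $\tau(G)+A$ is $\sigma$-compact
because $G$ is. For c), note that $A+\piH(\LL)$ is null exactly when $A$ is, and
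that a subset of $\hX$ is null exactly when its preimage under $\pi$ is.
\end{proof}

\begin{lemma}\label{lem:graph}
The space $Z$ is compact and projects onto $\MWG$. For every $(x,\Lambda)\in Z$,
\begin{equation}\label{eq:sandwich}
\Lambda_{\inn(W)}(x)\subseteq\Lambda\subseteq\Lambda_{\overline W}(x).
\end{equation}
The formula $\theta(x,\Lambda):=\{(g,x-\tau(g)):g\in\Lambda\}$ defines a factor
map $\theta:Z\to\MW$, which maps $\{(x,\Lambda)\in Z:\Lambda\neq\emptyset\}$
homeomorphically onto $\MW\setminus\{\emptyset\}$.
\end{lemma}

\begin{proof}
Let $x_n\to x$ in $\hX$, and write $x_n=x+\pi(e_n)$ with $e_n\to0$ in
$G\times H$. Then
\begin{equation}\label{eq:coeff}
\nu_W(x_n)=\sum_{y\in x}1_W\big(\piH(y+e_n)\big)\,\delta_{y+e_n}.
\end{equation}
Along a subsequence, each of the countably many coefficients is eventually
constant. Along this subsequence $\nu_W(x_n)$ converges to a set $\nu$ with
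$\nu_{\inn(W)}(x)\subseteq\nu\subseteq\nu_{\overline W}(x)$. So the closure
$\tilde Z$ of the graph of $\nu_W$ is compact, and all its points satisfy these
inclusions. The continuous map $(x,\nu)\mapsto(x,\piG_*\nu)$ sends $\tilde Z$
onto $Z$. It is injective, because $\piG$ is injective on each coset of $\LL$.
Hence its inverse $(x,\Lambda)\mapsto(x,\theta(x,\Lambda))$ is continuous. By
compactness, $\tilde Z$ and $Z$ project onto $\MW$ and $\MWG$. The last claim
holds because $\theta$ is a closed map and a non-empty $\nu$ lies in only one
coset.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Topological results}

The set $U=\inn(\overline W)$ satisfies $U=\inn(\overline U)$. So
$H_U=H_{\overline U}$, and this group is compact if $U\neq\emptyset$.

\begin{theorem}\label{thm:A}
Let $W$ be a window with nowhere dense boundary and with
$U:=\inn(\overline W)\neq\emptyset$. Put $K:=H_U$, and let $M\subseteq\MWG$ be
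non-empty, closed and invariant.
\begin{compactenum}[a)]
\item There is a factor map $\Gamma:\MWG\to\hX/K$ with
$\Gamma(\Lambda_W(x))=x+K$. Its restriction $\Gamma|_M$ makes $(\hX/K,\hT)$ the
maximal equicontinuous factor of $(M,S)$.
\item If $\partial W+K$ is nowhere dense, then $\Gamma|_M$ is almost 1-1. This
is the case in particular if $K=H_W$.
\item If $U$ is aperiodic, then $\piG_*:\MW\to\MWG$ is an isomorphism of
systems, and $\Gamma|_M:M\to\hX$ is almost 1-1.
\end{compactenum}
\end{theorem}

\begin{remark}
A compact window has nowhere dense boundary, and then $U=\inn(W)$. So
Theorem~\ref{thm:A} contains Theorems A1 and A2 of \cite{KR19}. It also contains
their non-compact variants A1$'$ and A2$'$a). The remaining variant A2$'$b)
assumes only $K=H_{\overline W}$. For non-compact windows it is false as stated,
see Example~\ref{ex:slit}, and part b) is its sharp replacement.
\end{remark}

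\subsection{Measure-theoretic results}

For a Borel window let $H_W^{Haar}:=\{h\in H:m_H((W+h)\triangle W)=0\}$. This
group is closed, as translation is continuous in $L^1(H)$. If $m_H(W)>0$, then
it is contained in $W-W$ and hence compact.

\begin{theorem}\label{thm:B}
Let $W$ be a Borel window with $m_H(W)>0$, and put $K:=H_W^{Haar}$. Then
$(\MWG,\QMG,S)$ and $(\hX/K,m_{\hX/K},\hT)$ are measure-theoretically
isomorphic.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $W$ be a window, and let $\PG$ be an ergodic probability measure on $\MWG$
with $\PG(\{\emptyset\})=0$. Then $\PG=P\circ(\piG_*)^{-1}$ for some ergodic
probability measure $P$ on $\MW$, and every such $P$ has the following
properties.
\begin{compactenum}[a)]
\item There is a non-empty compact set $W_P\subseteq\overline W$ such that
$\overline{\piH(\nu)}=W_P$ for $P$-a.a.\ $\nu$.
\item With $K:=H_{W_P}$, the rotation $(\hX/K,m_{\hX/K},\hT)$ is a
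measure-theoretic factor of $(\MWG,\PG,S)$.
\item If $W_P$ is aperiodic, then $\piG_*$ is a measure-theoretic isomorphism
from $(\MW,P,S)$ to $(\MWG,\PG,S)$.
\end{compactenum}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:B} contains Theorems B1 and B2 of \cite{KR19}, where $W$ is
compact modulo a null set, as well as their extension in \cite{KRS}.
Theorem~\ref{thm:C} contains Theorems C1 and C2 of \cite{KR19}, where $W$ is
compact.
\end{remark}

\section{Factor maps and the proof of Theorem~\ref{thm:A}}\label{sec:top}

Given maps $p$ and $q$ on a set $E$, we say that $p$ \emph{determines} $q$ on
$E$ if $p(z)=p(z')$ implies $q(z)=q(z')$ for all $z,z'\in E$. All our factor
maps come from the following lemma. The Fubini argument in its proof is
standard, compare \cite[App.~B]{Zimmer84}.

\begin{lemma}\label{lem:descent}
Let $p:Y\to Y_1$ and $q:Y\to Y_2$ be factor maps between systems.
\begin{compactenum}[a)]
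\item If $p$ determines $q$ on $Y$, then $q=\Gamma\circ p$ for a factor map
$\Gamma:Y_1\to Y_2$.
\item Let $P$ be an invariant probability measure on $Y$, and suppose that $p$
determines $q$ on a Borel set $E$ of full measure. Then $q=\Gamma\circ p$ holds
$P$-a.e.\ for a measure-theoretic factor map
$\Gamma:(Y_1,P\circ p^{-1})\to(Y_2,P\circ q^{-1})$. If also $q$ determines $p$
on $E$, then $\Gamma$ is an isomorphism.
\end{compactenum}
\end{lemma}

\begin{proof}
If $p$ determines $q$ on an invariant set $E'$, then $\Gamma(p(z)):=q(z)$
defines an equivariant map $\Gamma:p(E')\to q(E')$. For closed $F\subseteq Y_2$
we have $\Gamma^{-1}(F)=p(E'\cap q^{-1}(F))$. So $\Gamma$ is continuous if $E'$
is compact, which proves a), and $\Gamma$ is a Borel map between Borel sets if
$E'$ is $\sigma$-compact.

For b), let $\tilde E:=\{z\in Y: gz\in E\text{ for $m_G$-a.a.\ }g\}$. This set
is invariant, and by Fubini's theorem it is Borel and has full measure. Any two
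of its points are moved into $E$ by a common $g$, so $p$ determines $q$ on
$\tilde E$. By inner regularity, $\tilde E$ contains a $\sigma$-compact set of
full measure. The union $E'$ of all its translates is invariant,
$\sigma$-compact and contained in $\tilde E$, so the first paragraph provides
$\Gamma$. If also $q$ determines $p$ on $E$, then the same set $E'$ provides the
inverse of $\Gamma$.
\end{proof}

For $(x,\Lambda)\in Z$ define, following \cite{KR19},
\[
\SH(x,\Lambda):=\overline{x-\tau(\Lambda)}
=\overline{\piH(\theta(x,\Lambda))}\subseteq\overline W .
\]
If $(x,\Lambda)$ and $(x+d,\Lambda)$ both lie in $Z$ and
$\Lambda\neq\emptyset$, then \eqref{eq:inH} and \eqref{eq:sandwich} give
\begin{equation}\label{eq:shift}
d\in H\qquad\text{and}\qquad \SH(x+d,\Lambda)=\SH(x,\Lambda)+d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
a) The open set $U\setminus\overline{\inn(W)}$ lies in $\partial W$, so it is
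empty. Let $(x,\Lambda)\in Z$. By Lemma~\ref{lem:hit}a) and
\eqref{eq:sandwich}, the set $x-\tau(\Lambda)$ meets every non-empty open subset
of $\inn(W)$. Hence
$U\subseteq\overline{\inn(W)}\subseteq\SH(x,\Lambda)\subseteq\overline W$, and
therefore
\[
\inn(\SH(x,\Lambda))=U\qquad\text{for all }(x,\Lambda)\in Z .
\]
In particular $\Lambda\neq\emptyset$. If also $(x+d,\Lambda)\in Z$, then
\eqref{eq:shift} gives $U+d=U$. So $\Lambda$ determines $x+K$ on $Z$, and
Lemma~\ref{lem:descent}a) yields a factor map with $\Gamma(\Lambda)=x+K$ for all
$(x,\Lambda)\in Z$. As $\hX/K$ is minimal, $\Gamma(M)=\hX/K$.

We turn to maximality. By Lemma~\ref{lem:hit}b),
$C:=\hX\setminus N(\partial W)$ is a dense $G_\delta$-set. For $y\in C$ the two
bounds in \eqref{eq:sandwich} agree. As $\inn(W)\subseteq U\subseteq\overline W$,
this means that
\begin{equation}\label{eq:single}
y\in C,\ (y,\Lambda)\in Z\quad\Longrightarrow\quad\Lambda=\Lambda_U(y).
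\end{equation}
Let $\Lambda,\Lambda'\in M$ have the same image under $\Gamma$, say
$(x,\Lambda),(x+k,\Lambda')\in Z$ with $k\in K$. Choose $y\in C\cap(C-k)$ by
Baire's theorem, and choose $g_n\in G$ with $x+\tau(g_n)\to y$. By compactness
of $Z$, \eqref{eq:single} and \eqref{eq:rules},
\[
\Lambda+g_n\to\Lambda_U(y)\qquad\text{and}\qquad
\Lambda'+g_n\to\Lambda_U(y+k)=\Lambda_U(y).
\]
Now let $\varphi$ be a factor map from $M$ onto an equicontinuous system. The
distance between $g_n\varphi(\Lambda)$ and $g_n\varphi(\Lambda')$ tends to zero,
and equicontinuity, applied to the elements $-g_n$, gives
$\varphi(\Lambda)=\varphi(\Lambda')$. So $\varphi$ factors through $\Gamma|_M$
by Lemma~\ref{lem:descent}a).

b) The set $N(\partial W+K)=N(\partial W)+K$ is a union of cosets of $K$. By
Lemma~\ref{lem:hit}b) it is $\sigma$-compact with dense complement, so the
remaining cosets form a dense $G_\delta$-subset of $\hX/K$. Each remaining coset
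$x+K$ is contained in $C$. By \eqref{eq:single}, its only preimage under
$\Gamma$ is $\Lambda_U(x)$, and this preimage lies in $M$ because
$\Gamma(M)=\hX/K$. If $K=H_W$, then $\partial W+K=\partial W$ is nowhere dense.

c) Now $K=\{0\}$, so b) applies. As $\Lambda$ determines $x$ on $Z$, the
projection $\piG_*\circ\theta:Z\to\MWG$ is bijective. Since $\theta$ is onto,
$\piG_*$ is a continuous equivariant bijection between compact spaces.
\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:meas}

For a measure $\lambda$ on $\hX$, we write $\lambda+x$ for its translate by $x$.
We use the existence and uniqueness of conditional distributions
\cite[Thm.~6.3]{Kallenberg}: a probability measure on $\hX\times\MWG$ with
second marginal $Q$ can be written as
$\int\lambda_\Lambda\otimes\delta_\Lambda\,dQ(\Lambda)$, where
$(\lambda_\Lambda)$ is a Borel family of probability measures on $\hX$ which is
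unique up to a $Q$-null set.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that, for $d\in\hX$,
\begin{equation}\label{eq:K}
\Lambda_W(x+d)=\Lambda_W(x)\ \text{ for $m_{\hX}$-a.a.\ }x
\quad\Longleftrightarrow\quad d\in K .
\end{equation}
As $N(W)$ is not null by Lemma~\ref{lem:hit}c), the left-hand side forces
$d\in H$ by \eqref{eq:inH}. For $d\in H$, the set of $x$ at which the equality
fails is $N((W-d)\triangle W)$ by \eqref{eq:rules}. By Lemma~\ref{lem:hit}c),
this set is null exactly when $d\in K$.

Let $P$ be the image of $m_{\hX}$ under $x\mapsto(x,\Lambda_W(x))$. It is an
ergodic measure on $Z$ with marginals $m_{\hX}$ and $\QMG$. By
Lemma~\ref{lem:descent}b), it suffices to show that $\Lambda$ and $x+K$
determine each other on a set of full $P$-measure.

\emph{The coset determines the point set.} By \eqref{eq:K} and Fubini's theorem,
almost every $x$ satisfies $\Lambda_W(x+k)=\Lambda_W(x)$ for $m_K$-a.a.\
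$k\in K$. If two such points $x,x'$ lie in one coset of $K$, then $\Lambda_W$
equals both $\Lambda_W(x)$ and $\Lambda_W(x')$ almost everywhere on that coset.
So $\Lambda_W(x)=\Lambda_W(x')$.

\emph{The point set determines the coset.} Write
$P=\int\lambda_\Lambda\otimes\delta_\Lambda\,d\QMG(\Lambda)$. For each $g\in G$,
invariance of $P$ and uniqueness of this representation give
$\lambda_{\Lambda+g}=\lambda_\Lambda+\tau(g)$ for almost all $\Lambda$. So the
map $(x,\Lambda)\mapsto\lambda_\Lambda-x$ is a.e.\ invariant under each $S_g$.
By ergodicity there are a probability measure $\kappa$ on $\hX$ and a Borel set
$E$ of full $P$-measure such that
\[
\lambda_\Lambda=\kappa+x\qquad\text{for all }(x,\Lambda)\in E .
\]
Suppose that $(x_0,\Lambda_0)$ and $(x_0+d,\Lambda_0)$ both lie in $E$. Then
$\kappa+d=\kappa$. Almost every $\lambda_\Lambda$ is a translate of $\kappa$,
and is therefore invariant under translation by $d$ as well. Hence $P$ is
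invariant under $(x,\Lambda)\mapsto(x+d,\Lambda)$. As $P$ is carried by the
graph of $\Lambda_W$, it follows that $\Lambda_W(x+d)=\Lambda_W(x)$ for almost
all $x$. So $d\in K$ by \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The existence of $P$ is a general fact about factor maps. The probability
measures on $\MW$ with image $\PG$ form a compact convex $G$-invariant set,
which is non-empty by the Hahn--Banach theorem. By the Markov--Kakutani theorem
it contains invariant measures. As $\PG$ is extremal, these form a closed face
of the set of all invariant probability measures on $\MW$, and any extreme point
of this face is ergodic.

a) For each member $O$ of a countable base of $H$, the set
$\{\nu\in\MW:\nu\cap(G\times O)\neq\emptyset\}$ is open and invariant, so its
measure is $0$ or $1$. A closed subset of $H$ is determined by the basic open
sets which it meets. Hence $\overline{\piH(\nu)}$ is $P$-a.e.\ equal to one
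compact set $W_P$. This set is non-empty because $P(\{\emptyset\})=0$.

b) By Lemma~\ref{lem:graph} we may use $\theta$ to regard $P$ as an invariant
measure on $Z$. By a), $\SH=W_P$ on a Borel set $E\subseteq Z$ of full measure.
By \eqref{eq:shift}, $\Lambda$ determines $x+K$ on $E$. The image of $P$ in
$\hX/K$ is invariant, so it is Haar measure. Now apply
Lemma~\ref{lem:descent}b).

c) If $K=\{0\}$, then $\Lambda$ determines $x$ on $E$. So $\theta(x,\Lambda)$
and $\Lambda=\piG_*(\theta(x,\Lambda))$ determine each other on $E$, and
Lemma~\ref{lem:descent}b) applies again.
\end{proof}

\section{The condition for an almost 1-1 extension}\label{sec:sharp}

For $M=\MWG$, the hypothesis of Theorem~\ref{thm:A}b) is also necessary. The
proof is the usual one for singular torus points, compare
\cite[Lem.~8.2]{KR19}.

\begin{proposition}\label{prop:sharp}
In the setting of Theorem~\ref{thm:A}, suppose that the compact set
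$\partial W+K$ has an interior point. Then every fibre of every factor map
$\MWG\to\hX/K$ contains at least two points.
\end{proposition}

\begin{proof}
Each such map factors through $\Gamma$, so it suffices to consider $\Gamma$. By
Lemma~\ref{lem:hit}a), every coset of $K$ contains a point $x=\tau(g)+h$ with
$g\in G$ and $h\in\partial W$. Apply \eqref{eq:coeff} with $e_n=(0,h_n-h)$,
where $h_n\to h$ is taken first from $W$ and then from $H\setminus W$. The
coefficient of $y=(g,h)$ is constantly $1$ in the first case and constantly $0$
in the second. Passing to convergent subsequences, we obtain
$(x,\Lambda),(x,\Lambda')\in Z$ with $g\in\Lambda\setminus\Lambda'$.
\end{proof}

In the following examples $G=\Z$, $H=\T^2$ and $\LL=\{(n,n\alpha):n\in\Z\}$,
where $\T=\mathbb R/\Z$ and $\alpha$ generates a dense subgroup of $\T^2$. In
both of them $U=(0,\frac12)\times\T$ and $K=\{0\}\times\T$.

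\begin{example}
The compact window $W=([0,\frac12]\times\T)\cup\{(\frac34,0)\}$ is aperiodic, so
$H_W\neq H_{\inn(W)}$. Nevertheless
$\partial W+K=\{0,\frac12,\frac34\}\times\T$ is nowhere dense, and $\Gamma$ is
almost 1-1. Thus the condition $H_{\inn(W)}=H_W$ is not necessary, which answers
the question in \cite[Rem.~3.2a]{KR19}.
\end{example}

\begin{example}\label{ex:slit}
The window $W=[0,\frac12]\times(\T\setminus\{0\})$ has nowhere dense boundary
and satisfies $H_{\inn(\overline W)}=H_{\overline W}$. These are the hypotheses
of \cite[Thm.~A2$'$b]{KR19}. But $\partial W$ contains
$[0,\frac12]\times\{0\}$, so $\partial W+K=[0,\frac12]\times\T$. By
Proposition~\ref{prop:sharp}, $\MWG$ is not an almost 1-1 extension of $\hX/K$.
By Theorem~\ref{thm:A}b), the cited statement becomes true when
$H_{\overline W}$ is replaced by $H_W$.
\end{example}

\end{document}
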